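\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RLR}{R_q^{\mathrm{LR}}}
\newcommand{\BLR}{B_q^{\mathrm{LR}}}

\begin{document}

\title{Non-Perfect Hashing at the Frameproof Rate\\ via Damped Parity Checks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The probabilistic lower bound on the rate $R_{q,3}$ of $(q,3)$-hash codes is $B_{q,3}=\frac12\log\frac q3+o(1)$ as $q\to\infty$, and the upper bound is $\frac12\log q$. Yuan and Zhu recently showed that $R_{q,3}>B_{q,3}+\frac1{250000}$ by concatenation with a suitable inner code. We prove that
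\[
R_{q,3}\ge\tfrac12\log\tfrac q2-o(1).
\]
This exceeds $B_{q,3}$ by $\frac12\log\frac32-o(1)\approx0.292$, and it matches the probabilistic bound for the weaker $2$-frameproof property. We also prove that no inner code, of any length, gives more than $\frac12\log\frac q2+o(1)$ in the concatenation bound. The same improvement holds for $(p,2,3)$-list recovery as $p\to0$ and $q\to\infty$.
\end{abstract}

\section{Introduction}\label{sec:introduction}

For hash codes, the best known constructions are random, or differ very little from random ones. It is now known in several cases that the probabilistic lower bound is not tight, but the improvements are small. This leaves open how much structure can really gain. In this paper we study this question for triples of codewords over large alphabets. We obtain a gain that reaches the limit of the concatenation method.

Write $[q]=\{1,\ldots,q\}$. A coordinate \emph{separates} $t$ vectors if their entries there are pairwise distinct. A code $\cC\subseteq[q]^N$ is a \emph{$(q,t)$-hash code} if any $t$ distinct codewords are separated by some coordinate. It is called \emph{perfect} if $t=q$ and \emph{non-perfect} if $t<q$. Let $M_{q,t}(N)$ be the largest size of such a code, and put
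\[
R_{q,t}:=\limsup_{N\to\infty}\frac{\log M_{q,t}(N)}N,
\]
where $\log$ has base $2$. For $t=3$, random sampling and deletion~\cite{FK,KM} give
\[
R_{q,3}\ge B_{q,3}:=\frac12\log\frac{q^2}{3q-2}=\frac12\log\frac q3+O(1/q).
\]

Hash codes are related to frameproof codes~\cite{BS}. A code is \emph{$2$-frameproof} if it has no three distinct codewords $\bx,\by,\bz$ with $x_i\in\{y_i,z_i\}$ for all $i$. Every $(q,3)$-hash code has this property. In a $2$-frameproof code, each codeword is determined by its first half or by its second half. Hence $M_{q,3}(N)\le2q^{\lceil N/2\rceil}$ and
\[
R_{q,3}\le\tfrac12\log q.
\]
A frameproof code has to avoid only two of the three possible equalities among three entries. Its probabilistic lower bound is therefore larger, namely $\frac12\log\frac{q^2}{2q-1}=\frac12\log\frac q2+O(1/q)$. We show that $(q,3)$-hash codes also achieve this rate, up to $o(1)$.

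\subsection{Previous results}

\paragraph{Trifferent codes.}
Perfect $3$-hash codes are called trifferent. K\"orner and Marton~\cite{KM} proved $R_{3,3}\ge\frac14R_{9,3}\ge\frac14\log\frac95$. Han, Sun and Ge~\cite{HSG} gained a factor $\sqrt N$ in the code size. Yuan and Zhu~\cite{YZ} improved the rate to $0.2120639$ by imposing a parity constraint on disjoint blocks. Independently, Bhandari and Khetan~\cite{BK} reached $0.2173$ with overlapping random constraints and a computer-assisted analysis. Both papers work by improving the bound $R_{9,3}\ge B_{9,3}$.

\paragraph{Hashing.}
For a nonempty inner code $\cC\subseteq[q]^n$, let $F_t(\cC)$ be the probability that no coordinate separates $t$ independent uniform elements of $\cC$. The concatenation bound of Xing and Yuan~\cite{XY}, in the form given in~\cite{YZ}, is
\begin{equation}\label{eq:concat}
R_{q,t}\ge-\frac{\log F_t(\cC)}{n(t-1)}.
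\end{equation}
Xing and Yuan used it to beat the probabilistic bound for perfect hashing for all large $q$. Li and Shi~\cite{LS} extended this to every $q\ge3$. Yuan and Zhu~\cite{YZ} used it to prove $R_{q,3}>B_{q,3}+\frac1{250000}$ for every $q\ge4$. To our knowledge, theirs is the best previous construction for large $q$.

Algebraic geometry codes give $2$-frameproof codes of rate $\frac12\log q-o(1)$; see~\cite{Xing}. For $(q,3)$-hashing, the corresponding argument needs relative distance above $2/3$ and gives only about $\frac13\log q$.

\paragraph{List recovery.}
A code $\cC\subseteq[q]^N$ is \emph{$(p,2,3)$-list recoverable} if, whenever $S_1,\ldots,S_N\subseteq[q]$ have size at most $2$, at most two codewords $\bx$ have $x_i\notin S_i$ for at most $pN$ indices $i$. Let $\RLR(p)$ be the best asymptotic rate of such codes, so that $\RLR(0)=R_{q,3}$. Put $a=(q-1)(q-2)/q^2$. Resch, Yuan and Zhang~\cite{RYZ} proved
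\[
\RLR(p)\ge\BLR(p):=\frac12\left(3p\log\frac{3p}a+(1-3p)\log\frac{1-3p}{1-a}\right),\qquad0\le3p<a.
\]
For fixed $p$, the leading term $\frac{1-3p}2\log q$ is optimal as $q\to\infty$~\cite{BCPZ}. Yuan and Zhu~\cite{YZ} improved $\BLR(p)$ by a small positive constant for each $p<1/12$ and all large $q$.

\subsection{Our results}

Our main result replaces $q/3$ by $q/2$ in the probabilistic bound.

\begin{thm}[Non-perfect hashing]\label{thm:main}
There is an absolute constant $C$ such that, for all $q\ge4$,
\[
R_{q,3}\ge\frac12\log\frac q2-\frac C{(\log\log q)^{1/3}}.
\]
In particular, $\liminf_{q\to\infty}(R_{q,3}-B_{q,3})\ge\frac12\log\frac32>0.292$.
\end{thm}

The construction tolerates a small fraction of errors.

\begin{thm}[List recovery]\label{thm:lr}
There is an absolute constant $C$ such that, for all $q\ge4$ and $0\le3p<a$,
\[
\RLR(p)\ge\BLR(p)+\frac12\log\frac32-C\left(p^{1/6}+(\log\log q)^{-1/3}\right).
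\]
\end{thm}

No choice of inner code in~\eqref{eq:concat} can improve the constant in Theorem~\ref{thm:main}.

\begin{thm}[Limit of concatenation]\label{thm:limit}
For every $q\ge3$, every $n\ge1$ and every nonempty $\cC\subseteq[q]^n$,
\[
-\frac{\log F_3(\cC)}{2n}\le\frac12\log\frac q2+\frac5{2\log q}.
\]
\end{thm}

Our own construction uses a different sampling scheme, with random weights and two stages of deletion. Corollary~\ref{cor:limit} shows that the constant is also optimal for that scheme, as long as the weights are at most $q^{o(N)}$.

These results need a very large alphabet, and they do not improve the bound for trifferent codes. They also do not determine $R_{q,3}-\frac12\log q$ asymptotically. All its limit points now lie in $[-\frac12,0]$, where the previous lower end was about $-0.792$.

\subsection{Proof ideas}

If three vectors are not separated, then at each coordinate one of their three pairs agrees. There are about $3^N$ patterns of such agreements, and each has probability about $q^{-N}$. This is the source of the $3$ in $B_{q,3}$. The patterns that use only two of the three pairs number about $2^N$. Reweighting the vectors cannot make these less likely, by H\"older's inequality, and this leads to Theorem~\ref{thm:limit}. Our task is to suppress all the remaining patterns without making the two-pair patterns much more likely.

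\paragraph{Non-perfect hashing.}
We sample each vector $\bx$ with probability proportional to a product of many independent random factors $1+\xi h(\bx)$. Here $|h|\le1$, and $\xi$ has mean zero and negative third moment. For a triple, one factor has expectation
\[
1+\tfrac12\sum_{j<k}\E[h(\bx_j)h(\bx_k)]-\tfrac14\E[h(\bx_1)h(\bx_2)h(\bx_3)].
\]
So we want the triple correlation of $h$ to be much larger than its pair correlations. At rate about $\frac12\log q$, pairs that agree in noticeably more than half of the coordinates can be deleted. Only agreement fractions $\alpha\le1/2$ therefore matter.

Mark each pair (coordinate, symbol) with probability $\lambda/N$, and let $K(\bx)$ count the marked entries of $\bx$. For the parity $h=(-1)^K$, the pair correlation is about $e^{-4\lambda(1-\alpha)}$. The correlation of a typical non-separated triple is about $e^{-2\lambda}$. The two are equal at $\alpha=1/2$. Thus parity alone does not suppress the patterns with agreement fractions $(\frac12,\frac14,\frac14)$, and there are about $2^{3N/2}$ of these.

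We break this tie by damping the parity:
\[
h=(-1)^K\left(1-(1-\varepsilon)(1-1/\lambda)^K\right),\qquad\varepsilon=\lambda^{-1/2}.
\]
Every relevant pair correlation is now $O(\varepsilon^2e^{-2\lambda})$. The triple correlation loses at most one factor $\varepsilon$, unless the pattern is close to a two-pair pattern. With somewhat more than $\varepsilon^{-1}e^{2\lambda}N$ factors, the triple term suppresses all other patterns, while the pair terms cost only $2^{o(N)}$ as $\lambda\to\infty$. The alphabet has to be large so that there is room for this many factors.

The parity of the number of marked entries is the idea of Yuan and Zhu~\cite{YZ}. Overlapping random constraints, followed by thinning and the deletion of close pairs before bad triples, were used by Bhandari and Khetan~\cite{BK}. The new ingredient is the damping, which lets us use an arbitrarily large number of constraints per coordinate.

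\paragraph{List recovery.}
Our estimates are unaffected by a fraction $\lambda^{-2}$ of exceptional coordinates. We may therefore allow a few separating coordinates, and one calculation proves both Theorem~\ref{thm:main} and Theorem~\ref{thm:lr}.

\subsection{Organization}

Section~\ref{sec:prelims} fixes notation and gives the sampling lemma. Section~\ref{sec:hashing} constructs the weights and proves Theorem~\ref{thm:main}. Section~\ref{sec:lr} treats list recovery. Section~\ref{sec:limit} proves the limits of the two methods.

\section{Preliminaries}\label{sec:prelims}

We write $\ln$ for the natural logarithm. All constants implied by $O(\cdot)$ are absolute.

\subsection{Hash codes}

Let $(\bx_1,\bx_2,\bx_3)$ be an ordered triple of vectors in $[q]^N$. A coordinate has
\begin{itemize}
\item \emph{kind $0$} if the three entries are equal;
\item \emph{kind $j\in\{1,2,3\}$} if the entry of $\bx_j$ differs from the other two, and these two are equal;
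\item \emph{kind $4$} if it separates the triple.
\end{itemize}
The \emph{pattern} of the triple is its sequence of kinds. We write $n_j$ for the number of coordinates of kind $j$. The number of triples with a given pattern is at most
\begin{equation}\label{eq:pattern}
q^{n_0+2(n_1+n_2+n_3)+3n_4}=q^{2N-n_0+n_4}.
\end{equation}

\subsection{List recovery}

Call a triple \emph{$p$-bad} if $n_4\le3pN$. A $(q,3)$-hash code is exactly a code with no $0$-bad triple of distinct codewords. We need one direction of~\cite[Lemma~2.3]{YZ}.

\begin{lemma}\label{lem:lr}
A code with no $p$-bad triple of distinct codewords is $(p,2,3)$-list recoverable.
\end{lemma}

\begin{proof}
Suppose that three distinct codewords each miss the lists $S_i$ in at most $pN$ coordinates. At a separating coordinate, at least one of them misses $S_i$, because $|S_i|\le2$. Hence $n_4\le3pN$.
\end{proof}

\subsection{Sampling with weights}

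Fix $0<\delta<1/2$. Two distinct vectors are \emph{close} if they agree in more than $(\frac12+\delta)N$ coordinates. A triple is \emph{spread} if its vectors are distinct and no two of them are close. The following lemma is a weighted form of the two-stage deletion in~\cite{BK}.

\begin{lemma}\label{lem:sampling}
Let $W:[q]^N\to[0,2^m]$ be a random function with $\E W(\bx)=1$ for every $\bx$. Let $0<M\le2^{-m}q^N$ and $\rho=M/q^N$. Put
\[
Z_2:=\rho^2\sum_{(\bx,\by)\text{ close}}\E[W(\bx)W(\by)],\qquad
Z_3:=\rho^3\sum_{\substack{(\bx,\by,\bz)\text{ spread}\\\text{and $p$-bad}}}\E[W(\bx)W(\by)W(\bz)].
\]
Then there is a $(p,2,3)$-list recoverable code in $[q]^N$ with at least $M-Z_2-Z_3$ codewords.
\end{lemma}

\begin{proof}
Given $W$, keep each vector $\bx$ independently with probability $\rho W(\bx)\le1$. The expected number of kept vectors is $M$. The expected numbers of kept ordered close pairs and of kept ordered spread $p$-bad triples are $Z_2$ and $Z_3$. Delete one vector from each such pair and each such triple. For some outcome, at least $M-Z_2-Z_3$ vectors remain. Any three distinct remaining vectors form a spread triple, which is therefore not $p$-bad. Now apply Lemma~\ref{lem:lr}.
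\end{proof}

\section{Non-perfect Hashing at the Frameproof Rate}\label{sec:hashing}

We first compute the correlations of one damped parity check. We then multiply many checks to obtain the weight $W$, and finally apply Lemma~\ref{lem:sampling}.

Throughout this section, $\lambda$ is a real number larger than a sufficiently large absolute constant $\lambda_0$, and
\[
\varepsilon:=\lambda^{-1/2},\qquad\delta:=\lambda^{-2},\qquad N\ge\lambda^3.
\]
Mark each pair $(i,b)\in[N]\times[q]$ independently with probability $\lambda/N$. Let $K(\bx)$ be the number of indices $i$ for which $(i,x_i)$ is marked, and define
\[
h(\bx):=(-1)^{K(\bx)}\left(1-(1-\varepsilon)(1-1/\lambda)^{K(\bx)}\right)\in[-1,1].
\]

\begin{lemma}\label{lem:moments}
\leavevmode
\begin{enumerate}
\item[(i)] If $\bx_1,\bx_2$ agree in at most $(\frac12+\delta)N$ coordinates, then
\[
\E[h(\bx_1)h(\bx_2)]\le e^{-2\lambda}\cdot O(1/\lambda).
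\]
\item[(ii)] If $(\bx_1,\bx_2,\bx_3)$ is spread and $n_0+n_4\le\delta N$, then, with $\iota:=\min(n_1,n_2,n_3)/N$,
\[
\E[h(\bx_1)h(\bx_2)h(\bx_3)]\ge e^{-2\lambda}\left(\frac\iota{12\sqrt\lambda}-O(1/\lambda)\right).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $s\in\{0,1\}$, put $c_s=-(1-s/\lambda)$. Put $w_0=1$ and $w_1=-(1-\varepsilon)$. Then
\[
h(\bx)=\sum_{s\in\{0,1\}}w_sc_s^{K(\bx)}.
\]
We will also use the increasing function
\[
\psi(v):=\sum_{s\in\{0,1\}}w_se^{-sv}=1-(1-\varepsilon)e^{-v}.
\]
It satisfies
\begin{equation}\label{eq:psi}
|\psi(v)-\varepsilon|\le2|v|\quad(|v|\le1),\qquad\psi(v)\ge v/2\quad(0\le v\le1).
\end{equation}

Let $r\in\{2,3\}$ and fix $s_1,\ldots,s_r\in\{0,1\}$. At each coordinate $i$, partition the indices $1,\ldots,r$ into classes according to the entries of the vectors. For a class $B$, put $D_B=\lambda(1-\prod_{j\in B}c_{s_j})\in[0,2\lambda]$. Different classes, and different coordinates, use independent marks. Hence
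\begin{equation}\label{eq:product}
\E\prod_{j=1}^rc_{s_j}^{K(\bx_j)}=\prod_{i=1}^N\prod_B\left(1-\frac{D_B}N\right)
=\exp\left(-\frac1N\sum_{i=1}^N\sum_BD_B+O(1/\lambda)\right).
\end{equation}
The last step uses $|\ln(1-y)+y|\le y^2$ for $0\le y\le1/2$. There are at most $3N$ factors, so the total error is at most $12\lambda^2/N\le12/\lambda$. For classes of size one and two,
\[
D_{\{j\}}=2\lambda-s_j,\qquad D_{\{j,k\}}=s_j+s_k+O(1/\lambda).
\]

(i) Let $\alpha$ be the fraction of coordinates where the two vectors agree, and put $v=1-2\alpha\in[-2\delta,1]$. Up to $O(1/\lambda)$, the exponent in~\eqref{eq:product} is
\[
-\alpha(s_1+s_2)-(1-\alpha)(4\lambda-s_1-s_2)=-2\lambda-2\lambda v+v(s_1+s_2).
\]
Multiply~\eqref{eq:product} by $w_{s_1}w_{s_2}$ and sum over $s_1,s_2$. This gives
\[
\E[h(\bx_1)h(\bx_2)]=e^{-2\lambda}e^{-2\lambda v}\left(\psi(-v)^2+O(1/\lambda)\right).
\]
For $v\in[-2\delta,1]$ we have $e^{-\lambda v}\le2$ and $|v|e^{-\lambda v}\le1/\lambda$. By~\eqref{eq:psi}, $e^{-\lambda v}|\psi(-v)|\le2\varepsilon+2/\lambda$. Since $\varepsilon^2=1/\lambda$, part (i) follows.

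(ii) Put $\alpha_j=n_j/N$ and $v_j=1-2\alpha_j$ for $j=1,2,3$. A coordinate of kind $j\in\{1,2,3\}$ has the class $\{j\}$ and one class of size two. For it,
\[
\sum_BD_B=2\lambda+(s_1+s_2+s_3)-2s_j+O(1/\lambda).
\]
The coordinates of kinds $0$ and $4$ contribute at most $6\lambda\delta=O(1/\lambda)$ to the exponent in absolute value. Also, $1-\delta\le\alpha_1+\alpha_2+\alpha_3\le1$. So the exponent in~\eqref{eq:product} is $-2\lambda-\sum_js_jv_j+O(1/\lambda)$. Summing over $s_1,s_2,s_3$ as before, we obtain
\[
\E[h(\bx_1)h(\bx_2)h(\bx_3)]=e^{-2\lambda}\bigl(\psi(v_1)\psi(v_2)\psi(v_3)+O(1/\lambda)\bigr).
\]
By symmetry, assume $\alpha_1\le\alpha_2\le\alpha_3$, so that $\iota=\alpha_1$. Then $v_1\ge1/3$ and $v_2\ge1-\alpha_2-\alpha_3\ge\iota$. The vectors $\bx_1,\bx_2$ agree at every coordinate of kind $3$, and they are not close. Hence $v_3\ge-2\delta$. By~\eqref{eq:psi} and monotonicity,
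\[
\psi(v_1)\psi(v_2)\psi(v_3)\ge\frac16\cdot\frac\iota2\cdot(\varepsilon-4\delta)\ge\frac\iota{12\sqrt\lambda}-O(1/\lambda).\qedhere
\]
\end{proof}

We now define the weight. Let $\xi$ equal $-1$ with probability $1/3$ and $1/2$ with probability $2/3$, independently of the marks. Then
\[
\E\xi=0,\qquad\E\xi^2=\tfrac12,\qquad\E\xi^3=-\tfrac14.
\]
Put
\[
\Lambda:=48e^{2\lambda}\sqrt\lambda\,\ln\lambda,\qquad m:=\lceil\Lambda N\rceil\le2\Lambda N.
\]
Take independent copies $(\xi_1,h_1),\ldots,(\xi_m,h_m)$ of $(\xi,h)$, and let
\begin{equation}\label{eq:weight}
W(\bx):=\prod_{\ell=1}^m\bigl(1+\xi_\ell h_\ell(\bx)\bigr).
\end{equation}
Each factor lies in $[0,2]$ and has mean $1$. Thus $0\le W\le2^m$ and $\E W(\bx)=1$.

\begin{lemma}\label{lem:weight}
If $(\bx_1,\bx_2,\bx_3)$ is spread and $n_0+n_4\le\delta N$, then
\[
\E[W(\bx_1)W(\bx_2)W(\bx_3)]\le2^{O(N\lambda^{-1/3})}\,\lambda^{-\min(n_1,n_2,n_3)}.
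\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:moments}, there is an absolute constant $C_1>0$ such that
\begin{align*}
0\le\E\prod_{j=1}^3\bigl(1+\xi h(\bx_j)\bigr)
&=1+\frac12\sum_{j<k}\E[h(\bx_j)h(\bx_k)]-\frac14\E[h(\bx_1)h(\bx_2)h(\bx_3)]\\
&\le\exp\left(e^{-2\lambda}\left(\frac{C_1}\lambda-\frac\iota{48\sqrt\lambda}\right)\right).
\end{align*}
The $m$ factors in~\eqref{eq:weight} are independent, and $\Lambda N\le m\le2\Lambda N$. Therefore
\[
\E[W(\bx_1)W(\bx_2)W(\bx_3)]\le\exp\left(\frac{96C_1N\ln\lambda}{\sqrt\lambda}-\iota N\ln\lambda\right).
\]
The lemma follows because $\ln\lambda/\sqrt\lambda=O(\lambda^{-1/3})$.
\end{proof}

The estimates so far do not depend on $q$. We now take $q$ large in terms of $\lambda$.

\begin{thm}\label{thm:general}
There are absolute constants $\lambda_0$ and $C_0$ with the following property. If $\lambda\ge\lambda_0$, $\ln q\ge e^{3\lambda}$ and $0\le p\le1/(6\lambda^2)$, then
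\[
\RLR(p)\ge\frac{1-3p}2\log q-\frac12-C_0\lambda^{-1/3}.
\]
\end{thm}

\begin{proof}
Let $\eta=C_0\lambda^{-1/3}$, where $C_0$ is chosen below. Apply Lemma~\ref{lem:sampling} with the weight~\eqref{eq:weight} and
\[
M:=q^{(1-3p)N/2}\,2^{-(1/2+\eta)N}.
\]
For large $\lambda_0$, we have $\delta\log q\ge e^{3\lambda}/\lambda^2\ge12\Lambda+8$. Hence
\begin{equation}\label{eq:room}
q^{\delta N/2}\ge8^m16^N.
\end{equation}
In particular, $M\le q^{N/2}\le2^{-m}q^N$, as Lemma~\ref{lem:sampling} requires. With $\rho=M/q^N$, we also have
\begin{equation}\label{eq:rho}
\rho^3q^{2N+3pN}=M\,2^{-(1+2\eta)N}.
\end{equation}

We first bound $Z_2$. A close pair is determined by its first vector, the set of coordinates where the two vectors differ, and the entries of the second vector on this set. So there are at most $q^N2^Nq^{(1/2-\delta)N}$ close pairs. Using $W\le2^m$, $M\le q^{N/2}$ and~\eqref{eq:room}, we obtain
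\[
Z_2\le\rho^24^m2^Nq^{(3/2-\delta)N}\le M\,4^m2^Nq^{-\delta N}\le M2^{-N}.
\]

Next, write $Z_3=Z_3'+Z_3''$, where $Z_3'$ is the contribution of the triples with $n_0>\delta N/2$. There are $5^N$ patterns, and every $p$-bad triple has $n_4\le3pN$. By~\eqref{eq:pattern}, \eqref{eq:room} and~\eqref{eq:rho},
\[
Z_3'\le\rho^38^m5^Nq^{2N+3pN-\delta N/2}\le M2^{-N}.
\]

The triples counted by $Z_3''$ are spread and satisfy $n_0+n_4\le\delta N/2+3pN\le\delta N$. By Lemma~\ref{lem:weight}, \eqref{eq:pattern} and~\eqref{eq:rho},
\[
Z_3''\le M\,2^{-(1+2\eta)N}\,2^{O(N\lambda^{-1/3})}\,S,\qquad S:=\sum\lambda^{-\min(n_1,n_2,n_3)},
\]
where the sum runs over all patterns with $n_0+n_4\le\delta N$. These patterns satisfy $1\le\delta^{-\delta N}\delta^{n_0+n_4}$. Extending the sum to all patterns therefore gives
\[
S\le\delta^{-\delta N}\sum_{j=1}^3\ \sum_{\text{patterns}}\lambda^{-n_j}\delta^{n_0+n_4}
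=3\,\delta^{-\delta N}\left(2+\lambda^{-1}+2\delta\right)^N\le3\cdot2^{N+O(N/\lambda)}.
\]
Thus $Z_3''\le3M\,2^{-2\eta N+O(N\lambda^{-1/3})}$. The implied constant does not depend on $C_0$. So we can choose $C_0$ such that $Z_3''\le3M2^{-\eta N}$.

Lemma~\ref{lem:sampling} now gives $(p,2,3)$-list recoverable codes of size $(1-o(1))M$ as $N\to\infty$, with $q$, $p$ and $\lambda$ fixed. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p=0$ and $\lambda=\frac13\ln\ln q$. If $\lambda\ge\lambda_0$, apply Theorem~\ref{thm:general}. Only finitely many values of $q$ have $\lambda<\lambda_0$, and these are covered by increasing $C$. The last assertion follows from $B_{q,3}=\frac12\log\frac q3+O(1/q)$.
\end{proof}

\section{List Recovery with Few Errors}\label{sec:lr}

For list recovery, $\lambda$ is limited by $p$ as well as by $q$. It remains to choose $\lambda$ and to compare Theorem~\ref{thm:general} with $\BLR(p)$.

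\begin{proof}[Proof of Theorem~\ref{thm:lr}]
Take
\[
\lambda:=\min\left\{\tfrac13\ln\ln q,\ (6p)^{-1/2}\right\},
\]
where the second term is omitted if $p=0$. Put $\kappa=p^{1/6}+(\log\log q)^{-1/3}$. If $\lambda<\lambda_0$, then $\kappa$ is bounded below by a positive absolute constant. In this case the claim follows from $\RLR(p)\ge\BLR(p)$ once $C$ is large.

Otherwise, Theorem~\ref{thm:general} gives
\[
\RLR(p)\ge\frac{1-3p}2\log q-\frac12-O(\kappa).
\]
In the formula for $\BLR(p)$, the terms $3p\log(3p)$ and $(1-3p)\log(1-3p)$ are nonpositive. Also, $\log(1/a)=O(1/q)$ and $\log(1/(1-a))=\log(q/3)+O(1/q)$. Therefore
\[
\BLR(p)\le\frac{1-3p}2\log q-\frac12\log3+O(p+1/q).
\]
Since $p+1/q=O(\kappa)$, subtracting the two bounds proves the theorem.
\end{proof}

\section{The Limit of Inner Codes and Bounded Weights}\label{sec:limit}

We finally show that the two-pair patterns survive every moderate reweighting. In the next lemma, $\delta$ and $\Lambda$ are arbitrary parameters, unrelated to $\lambda$.

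\begin{lemma}\label{lem:corner}
Let $N$ be even, let $\Lambda\ge0$ and $\delta\ge(3\Lambda+2)/\log q$, and let $W:[q]^N\to[0,2^{\Lambda N}]$ have average $\overline W$. Let $\cT$ be the set of non-separated ordered triples in which any two vectors agree in at most $(\frac12+\delta)N$ coordinates. Then
\[
\sum_{(\bx,\by,\bz)\in\cT}W(\bx)W(\by)W(\bz)\ge\binom N{N/2}2^{-\delta N}q^{2N}\left(\overline W^{\,3}-2^{-N}\right).
\]
\end{lemma}

\begin{proof}
For $A\subseteq[N]$ of size $N/2$, let $\cT_A$ be the set of triples in which $\by$ agrees with $\bx$ on $A$ and $\bz$ agrees with $\bx$ outside $A$. There are $q^{2N}$ such triples, and none is separated. Choose one uniformly at random.

Let $f(\bx)$ be the average of $W$ over the vectors that agree with $\bx$ on $A$. Let $g(\bx)$ be the average of $W$ over the vectors that agree with $\bx$ outside $A$. Then $\E[W(\bx)W(\by)W(\bz)]=\E[Wfg]$. With the convention $0/0=0$, we have $\E[W/f]\le1$ and $\E[W/g]\le1$. H\"older's inequality gives the standard bound
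\[
\overline W=\E\left[(Wfg)^{1/3}(W/f)^{1/3}(W/g)^{1/3}\right]\le\bigl(\E[Wfg]\bigr)^{1/3}.
\]

In the random triple, each coordinate has kind $0$ independently with probability $1/q$. Hence $\Pr[n_0>\delta N]\le2^Nq^{-\delta N}$. This event contributes at most $2^{3\Lambda N}2^Nq^{-\delta N}\le2^{-N}$ to $\E[W(\bx)W(\by)W(\bz)]$. So the triples of $\cT_A$ with $n_0\le\delta N$ have total weight at least $q^{2N}(\overline W^{\,3}-2^{-N})$.

In each of these triples, any two vectors agree in at most $N/2+n_0$ coordinates, so the triple lies in $\cT$. Moreover, a triple lies in $\cT_A$ for at most $2^{n_0}$ sets $A$. Indeed, a coordinate $i$ that is not of kind $0$ belongs to $A$ exactly when $x_i=y_i$. Summing over $A$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
A triple whose first two vectors coincide is not separated, so $F_3(\cC)\ge1/|\cC|$. This proves the theorem when $|\cC|\le(q/2)^n$.

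Otherwise, let $k$ be even and put $N=nk$. Let $W$ equal $q^N/|\cC|^k$ on $\cC^k$ and $0$ elsewhere. Then $W\le2^N$ and $\overline W=1$. Apply Lemma~\ref{lem:corner} with $\Lambda=1$ and $\delta=5/\log q$. It gives
\[
F_3(\cC)^k=F_3(\cC^k)\ge q^{-3N}\sum_{\cT}W(\bx)W(\by)W(\bz)\ge\binom N{N/2}2^{-\delta N}q^{-N}(1-2^{-N}).
\]
Taking $k$-th roots and letting $k\to\infty$, we obtain $F_3(\cC)\ge(2^{1-\delta}/q)^n$. This is the stated bound.
\end{proof}

The same lemma applies to the scheme used in Section~\ref{sec:hashing}.

\begin{cor}\label{cor:limit}
Fix $q$, $\Lambda$, $\delta$ and $\eta$, and put $\delta_0=(3\Lambda+2)/\log q$. Suppose that $\delta_0\le\delta<1/2$ and $\eta>\delta_0/2$. In Lemma~\ref{lem:sampling}, let $p=0$ and $m\le\Lambda N$, and let $M\ge(q/2)^{N/2}2^{\eta N}$. Then, for all large even $N$ and every choice of $W$, we have $Z_3>M$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:corner} with $\delta_0$ to each outcome of $W$. Since $\delta_0\le\delta<1/2$, every triple in $\cT$ is spread and $0$-bad. By Jensen's inequality, $\E[\overline W^{\,3}]\ge1$. Hence
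\[
Z_3\ge M^3q^{-N}\binom N{N/2}2^{-\delta_0N}(1-2^{-N})\ge M\,2^{(2\eta-\delta_0-o(1))N}>M.\qedhere
\]
\end{proof}

When $\Lambda=o(\log q)$, we have $\delta_0=o(1)$. So Theorem~\ref{thm:main} is asymptotically the best that this scheme can give with such weights. Algebraic geometry codes do pass the same barrier for frameproof codes. Whether $(q,3)$-hash codes can pass it, and in particular whether $R_{q,3}=\frac12\log q-o(1)$, remains open.

\end{document}
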